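\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\A{\mathbb A}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\X{\mathcal X}
\newcommand\rZ{\mathsf Z}
\newcommand\rH{\mathsf H^{\mathrm{vb}}}
\newcommand\ee{\mathbf e}
\newcommand\ii{\mathrm i}
\newcommand\bmu{\boldsymbol\mu}
\newcommand\wh{\widehat}
\newcommand\saw[1]{(\!(#1)\!)}
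\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\res{res}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSL{PSL}

\begin{document}
\title[Weighted projective planes and class numbers]{Rank 2 sheaves on arbitrary weighted projective planes and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gholampour, Jiang and Kool expressed the Euler characteristics of moduli spaces of stable rank 2 locally free sheaves on the stack $\PP(a,b,c)$ through Hurwitz class numbers when $a,b,c\le2$. We treat all weights. After a correction for strictly semistable sheaves, the Euler characteristic in discriminant $\Delta$ is a weighted class number plus an error. The error is either identically zero or of size exactly $\Delta^{1/4}$ in mean square.

We list the cases in which it is zero. Up to gerbes they occur on eleven planes, eight of them new, and they are the only cases in which the generating function is mock modular of weight $3/2$. We give the corresponding classification when the representations at the three fixed points are prescribed.

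In general the generating function is mixed mock modular, with an explicit completion. This determines when the modularity statement of Gholampour, Jiang and Kool holds in their grading. For $\PP(1,3,3)$ it fails even in the mixed sense.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The stable rank 2 locally free sheaves on $\PP^2$ which are fixed by the torus are indexed by triangles with integer sides. A.~A.~Klyachko \cite{Kly} recognized their number, and hence the Euler characteristic of the moduli space, in terms of the Hurwitz class number $H(\Delta)$. By work of D.~Zagier \cite{Zag}, the generating function of these numbers is mock modular of weight $3/2$. This was one of the tests of $S$-duality carried out by C.~Vafa and E.~Witten \cite{VW}.

A.~Gholampour, Y.~Jiang and M.~Kool \cite{GJK} extended the localization to the stacks $\PP(a,b,c)$. They obtained a lattice sum for all weights and evaluated it for $a,b,c\le2$. Their formulae have since been applied to $S$-duality for gerbes \cite{Jia}, and their method to Hirzebruch orbifolds \cite{Wan}. We know of no evaluation for larger weights. The aim of this paper is to settle, for all weights, how these Euler characteristics are related to class numbers and to modular forms.

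A common factor of the weights is easily removed (Remark \ref{gerbe}), so let $\gcd(a,b,c)=1$. Fix $c_1\in\Z$ and let $\Delta$ run through the integers congruent to $-c_1^2$ modulo $4$. For $\Delta>0$, let $e(\Delta)$ be the sum of the Euler characteristics of the moduli spaces of $\mu$-stable rank 2 locally free sheaves, over all $K$-group classes with first Chern class $c_1$ and discriminant $4c_2-c_1^2=\Delta$. Let $s(\Delta)$ be the divisor sum \eqref{ss}, which accounts for the indecomposable strictly semistable toric sheaves. It vanishes for odd $c_1$, and on $\PP^2$ it equals $3\sigma_0(\Delta/4)$. Put
$$
\bar e(\Delta):=e(\Delta)+\tfrac12s(\Delta),\qquad \bar e(0):=-\tfrac14,\qquad \rZ_{c_1}:=\sum_{\Delta\ge0}\bar e(\Delta)q^{\Delta/4}.
$$
For squarefree $N$ define
$$
h_N(\Delta):=\frac{3}{\prod_{p\mid N}(p+1)}\sum_{n\mid N}n\,H\Big(\frac{\Delta}{n^2}\Big)\prod_{p\mid N/n}\Big(1+\Big(\frac{-\Delta}{p}\Big)\Big),
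$$
where $H(m)=0$ unless $-m$ is a discriminant. In particular $h_1=3H$.

The generating function $\rH_{c_1,0}(q)$ of \cite{GJK} has no semistable correction, and it is graded by a modified holomorphic Euler characteristic instead of by $\Delta$. We call the series $q^{\sigma}\rH_{c_1,0}(q^{-\kappa})$, for $\sigma\in\Q$ and $\kappa\in\Q_{>0}$, its \emph{normalizations}. In this notation \cite[Thm.~1.1, 1.2]{GJK} give the following.

\begin{theorem}[Klyachko, Gholampour--Jiang--Kool]\label{old}
For $a,b,c\le2$ the number $\bar e(\Delta)$ is given by the first three rows of Table \ref{table}. For odd $c_1$, a normalization of $\rH_{c_1,0}$ is mock modular of weight $3/2$.
\end{theorem}

For arbitrary weights we introduce the weighted class number
$$
h(\Delta):=3\sum_{[f]}\frac{\pi(f)}{|\PSL_2(\Z)_f|}.
$$
The sum is over the classes of positive definite integral binary quadratic forms of discriminant $-\Delta$. The weight $\pi(f)$ is the proportion of $\gamma\in\SL_2(\Z/abc)$ for which the values of $f\circ\gamma$ at $(1,0),(0,1),(1,1)$ are divisible by $a,b,c$ respectively. Mock and mixed mock modular forms always have weight $3/2$, and are meant in the sense of Definition \ref{defmock}.

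\begin{theorem}\label{general}
For all $a,b,c$ and $c_1$, the series $\rZ_{c_1}$ is mixed mock modular. We have $\bar e(\Delta)=h(\Delta)+o(H(\Delta))$ as $\Delta\to\infty$, and there is a constant $C\ge0$ such that
$$
\sum_{0<\Delta\le D}\big(\bar e(\Delta)-h(\Delta)\big)^2=(C+o(1))D^{3/2}.
$$
\end{theorem}

Our main result is the exact range of validity of Theorem \ref{old}.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}[i)]
\item $\bar e(\Delta)=h(\Delta)$ for all $\Delta>0$,
\item $C=0$,
\item $\rZ_{c_1}$ is mock modular,
\item Table \ref{table} has an entry for $(a,b,c)$, up to order, and the parity of $c_1$.
\end{enumerate}
In this case the entry is $\bar e(\Delta)$. Otherwise no mock modular form $\sum r(\Delta)q^{\Delta/4}$ satisfies $\sum_{0<\Delta\le D}|e(\Delta)-r(\Delta)|^2=o(D^{3/2})$.

For pairwise coprime weights, the conditions hold if and only if $\gcd(2,c_1)$ times the canonical divisor of the coarse moduli scheme is Cartier.
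\end{theorem}

\begin{table}[ht]
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|}
\hline
$(a,b,c)$ & $c_1$ odd & $c_1$ even\\ \hline
$(1,1,1)$ & $h_1(\Delta)$ & $h_1(\Delta)$\\
$(1,1,2)$ & $h_2(\Delta)$ & $h_2(\Delta)$\\
$(1,2,2)$ & $\frac12h_2(\Delta)$ & $h_1(\Delta/4)$\\ \hline
$(1,2,3)$ & $h_6(\Delta)$ & $h_6(\Delta)$\\
$(1,1,4)$ & -- & $h_1(\Delta/4)$\\
$(1,2,4)$ & -- & $h_2(\Delta/4)$\\
$(1,4,5)$ & -- & $h_5(\Delta/4)$\\
$(1,3,8),(1,4,6),(2,3,4)$ & -- & $h_6(\Delta/4)$\\
$(1,4,4)$ & -- & $\frac12h_2(\Delta/4)$ if $8\nmid\Delta$, \ $h_1(\Delta/16)$ if $8\mid\Delta$\\ \hline
\end{tabular}
\medskip
\caption{All cases in which $\bar e(\Delta)=h(\Delta)$.}\label{table}
\end{table}

It is conjectured in \cite{GJK} that $\rH_{c_1,0}$ has modular properties whenever strictly semistable sheaves are absent, that is, for odd $c_1$. The kind of modularity is left open there. Theorem \ref{general} confirms the conjecture after regrading by $\Delta$. In the original grading the answer is as follows.

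\begin{theorem}\label{conj}
\begin{enumerate}[i)]
\item $\rH_{c_1,0}$ has a mock modular normalization if and only if $c_1$ is odd and the weights are $(1,1,1)$, $(1,1,2)$, $(1,2,2)$ or $(1,2,3)$, up to order.
\item $\rH_{c_1,0}$ has a mixed mock modular normalization if and only if $c_1$ is odd and $\gcd(a,b),\gcd(a,c),\gcd(b,c)\le2$.
\end{enumerate}
\end{theorem}

The paper \cite{GJK} also asks about generating functions which retain more of the $K$-group class. The \emph{local type} of a locally free sheaf consists of $c_1$ and the representations of $\bmu_a,\bmu_b,\bmu_c$ on the fibres at the three fixed points. We call it \emph{primitive} if no non-trivial element of the generic stabilizer of a coordinate line acts by a scalar. Every local type reduces to a primitive one (Lemma \ref{scale}). For pairwise coprime weights all local types are primitive, and the local type and $\Delta$ determine the $K$-group class.

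\begin{theorem}\label{refined}
Count only the sheaves of one local type, and modify $s(\Delta)$, $\bar e(0)$ and $\pi(f)$ accordingly. Then Theorem \ref{general} and the equivalence of i)--iii) in Theorem \ref{main} remain true. For a primitive local type, i)--iii) hold precisely in the following cases:
\begin{enumerate}[(a)]
\item the weights are pairwise coprime, and the three representations are unchanged by tensoring with the canonical bundle,
\item the weights are $(1,2,2)$, up to order, and $c_1$ is odd.
\end{enumerate}
\end{theorem}

The fixed points are lattice points in the cone over an ideal hyperbolic triangle. In Section 3 we complete the theta series of this cone, and find that each side contributes Eisenstein series of weight 1. In Sections 4 and 5 we show that these Eisenstein series obstruct both mock modularity and the class number formula. In Section 6 we find all cases in which they cancel. In each of them the formula comes from a tiling of the hyperbolic plane by copies of the triangle.

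The link between this cone and class numbers goes back to L.~J.~Mordell \cite{Mord}. The closest earlier result to Section 3 is an identity of E.~Mortenson \cite{Mor1,Mor2}, which shows that the theta series with generic elliptic variables is mixed mock modular. What we need is the exact completion at points where that identity has poles. We derive it with the error functions of S.~Zwegers \cite{Zwe} and the argument of M.-F.~Vign\'eras \cite{Vig}. See \cite{ABMP,FK} for compact polygons and \cite{Fun} for modular curves. The use of horocycles to compute mean squares of theta sums follows an idea found in work of J.~Marklof \cite{Mar}.

Theorem \ref{general} suggests that $\bar e(\Delta)-h(\Delta)=O(\Delta^{1/4+\varepsilon})$ for every $\Delta$. We obtain this only for almost all $\Delta$. For weights which are not pairwise coprime, the $K$-group class also records degrees along the stacky lines, and we always sum over these.

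\medskip
\noindent\textbf{Convention.} We write $(a_1,a_2,a_3):=(a,b,c)$ and $N:=abc$, and $\gcd(a,b,c)=1$ except in Remark \ref{gerbe}. The indices $i,j,k$ always satisfy $\{i,j,k\}=\{1,2,3\}$. We put $d_k:=\gcd(a_i,a_j)$ and $m_k:=\lcm(a_i,a_j)$. The $d_k$ are pairwise coprime, $d_k$ is prime to $a_k$, and $d_1d_2d_3$ divides each $m_k$. Finally $\ee(z):=e^{2\pi\ii z}$, $\tau=u+\ii v$ lies in the upper half plane $\HH$, and $q:=\ee(\tau)$.

\section{Rank 2 locally free sheaves on weighted projective planes}

In this section we recall the fixed point count of \cite{GJK} and rewrite it in coordinates adapted to the triangle inequalities.

\subsection{Fixed points}

For $x\in\R^3$ define
$$
w_k:=x_i+x_j,\qquad Q(x):=x_1x_2+x_2x_3+x_3x_1=w_iw_j-x_k^2,
$$
and let
$$
\Lambda_{c_1}:=\big\{x\in(\tfrac{c_1}2+\Z)^3\ :\ a_k\mid w_k\text{ for all }k\big\}.
$$
This set depends only on the parity of $c_1$. It is non-empty, because some $a_k$ is odd. As in \cite{GJK}, stability refers to the generating sheaf $\cE=\bigoplus_{n=0}^{E-1}\cO(-n)$, where $E$ is a common multiple of the weights.

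\begin{proposition}[{\cite[Prop.~7.6, 7.8, Thm.~7.10]{GJK}}]\label{fixed}
The torus fixed $\mu$-stable rank 2 locally free sheaves with first Chern class $c_1$ are in bijection with the $x\in\Lambda_{c_1}$ such that $x_1,x_2,x_3>0$. The sheaf $\F_x$ has class
$$
[\F_x]=\sum_{k=1}^3\big[\cO(\tfrac{c_1}2+x_k)\big]-\big[\cO(\tfrac{c_1}2+x_1+x_2+x_3)\big].
$$
The Euler characteristic of the moduli space of $\mu$-stable locally free sheaves of a given class is the number of $\F_x$ in this class.
\end{proposition}

Our $w_k$ are those of \cite{GJK} up to a cyclic permutation, and $x_k>0$ is the triangle inequality $w_k<w_i+w_j$. The formula for the class follows from the one given there by the relation $\prod_k(1-[\cO(-w_k)])=0$.

A rank 2 class $\sum n_l[\cO(l)]$ has discriminant $c_1^2-2\sum n_ll^2$, so $\F_x$ has discriminant $4Q(x)$. Indecomposable strictly semistable toric sheaves appear when one $x_k$ vanishes and the other two are positive. The number of such $x$ with $4Q(x)=\Delta$ is
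\begin{equation}\label{ss}
s(\Delta):=\sum_{k=1}^3\#\big\{(m,n)\in\Z_{>0}^2:4a_ia_jmn=\Delta,\ a_k\mid a_im+a_jn\big\}=O(\Delta^{\varepsilon}).
\end{equation}
With $\chi_\cE(\F):=\sum_{n=0}^{E-1}\chi(\F(n))$, we have $\rH_{c_1,0}(q)=\sum_xq^{\chi_\cE(\F_x)}$, where $x$ is as in Proposition \ref{fixed}.

\begin{remark}\label{gerbe}
Let $d=\gcd(a,b,c)$ be arbitrary. The series $\rH_{c_1,\lambda}$ of \cite[Cor.~7.11]{GJK} is the same sum, restricted by $-\frac12(c_1+\sum w_k)\equiv\lambda\bmod d$. It vanishes unless $d\mid c_1+2\lambda$. In that case $\F_x(\lambda)$ has the class of the pull-back of $\F_{x/d}$ from $\PP(a/d,b/d,c/d)$. Since $\chi(\cO(n))=0$ for $d\nmid n$, the series equals $\rH_{(c_1+2\lambda)/d,0}$ of that plane, with $E/d$ in place of $E$. So our theorems cover all weights and all $\lambda$.
\end{remark}

\subsection{Local types}

For $x\in\Lambda_{c_1}$ we have
\begin{equation}\label{congr}
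x_i\equiv-x_j\bmod a_k,\qquad x_i\equiv x_j\equiv-x_k\bmod d_k,
\end{equation}
where a congruence modulo $n$ means that the difference lies in $n\Z$. By Proposition \ref{fixed}, the group $\bmu_{a_k}$ acts on the fibre of $\F_x$ at the $k$th fixed point with weights $\frac{c_1}2\pm x_i$. Hence the local types which occur correspond to the sets
$$
\X(\xi):=\big\{x:(x_i,x_j)\equiv\epsilon_k(\xi_i,\xi_j)\bmod a_k\text{ for all }k\text{ and some }\epsilon_k=\pm1\big\},\qquad \xi\in\Lambda_{c_1}.
$$
These sets partition $\Lambda_{c_1}$, and they are unions of cosets of $L:=m_1\Z\oplus m_2\Z\oplus m_3\Z$. The type is primitive if and only if $\gcd(2\xi_k,d_k)=1$ for all $k$. The canonical bundle is $\cO(-a_1-a_2-a_3)$, so it fixes the $k$th representation if and only if
\begin{equation}\label{Kinv}
a_i+a_j\equiv0\quad\text{or}\quad a_i+a_j\equiv2\xi_i\equiv a_k/2\pmod{a_k}.
\end{equation}

\begin{lemma}\label{scale}
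Let $g_k:=\gcd(2\xi_k,d_k)$ and $g:=g_1g_2g_3$. Then $\X(\xi)=g\X'$, where $\X'$ is a primitive local type for the weights $a_k/g_ig_j$.
\end{lemma}

\begin{proof}
We divide by one $g_k$ at a time, say by $g_3$. By \eqref{congr}, all coordinates of any $x\in\X(\xi)$ are congruent to $\xi_3\equiv-\xi_3$ modulo $g_3$. So the congruences modulo $a_1,a_2$ can be divided by $g_3$ together with their moduli. Those modulo $a_3$ can be divided without changing the modulus, since $g_3$ is prime to $a_3$. These steps are reversible. They replace $d_3$ by $d_3/g_3$ and $g_3$ by $1$, and leave $d_1,d_2,g_1,g_2$ unchanged.
\end{proof}

\subsection{The modified Euler characteristic}

We compare the two gradings.

\begin{lemma}\label{shift}
The function $\eta(x):=\chi_\cE([\F_x])+\frac ENQ(x)$ on $\Lambda_{c_1}$ is even and periodic. It is constant if and only if
\begin{equation}\label{star}
d_1=d_2=d_3=1,\qquad\text{or}\qquad c_1\text{ is odd and }d_1,d_2,d_3\le2.
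\end{equation}
\end{lemma}

\begin{proof}
The number $\chi(\cO(n))$ is minus the sum of the residues of $z^{-n-1}\prod_k(1-z^{a_k})^{-1}$ at the roots of unity. There is a triple pole at $1$, and there are double poles at the $\zeta\ne1$ with $\zeta^{d_k}=1$ for some $k$. Summing over $E$ consecutive values of $n$ removes the simple poles. This gives
$$
\chi_\cE(\cO(n))=\frac{E}{2N}n^2+\ell(n)+\sum_k\sum_{\zeta^{d_k}=1\ne\zeta}b_k(\zeta)\zeta^{-n},\qquad b_k(\zeta):=\frac{E}{a_ia_j(1-\zeta^{a_k})(\zeta^{-1}-1)},
$$
where $\ell$ is a polynomial of degree at most 1. Note that $b_k(\zeta^{-1})=\zeta^{a_k-1}b_k(\zeta)$. By Proposition \ref{fixed} and \eqref{congr}, up to a constant
\begin{align*}
\eta(x)&=\sum_k\sum_\zeta b_k(\zeta)\big(\zeta^{-c_1/2-x_k}+\zeta^{-c_1/2+x_k}\big)\\
&=\sum_k\sum_\zeta b_k(\zeta)\big(1+\zeta^{a_k-1+c_1}\big)\zeta^{-c_1/2-x_k}.
\end{align*}
The residues $x_k\bmod d_k$ vary freely and independently on $\Lambda_{c_1}$, as one sees by adding multiples of $(a_3,a_3,-a_3)$ and its two analogues. So $\eta$ is constant if and only if $\zeta^{a_k-1+c_1}=-1$ for all $k$ and $\zeta$ in the sum. For $d_k\ge3$ this cannot hold for both a primitive $\zeta$ and its square. For $d_k=2$ it says that $c_1$ is odd.
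\end{proof}

\section{Theta series of an ideal triangle}

\subsection{Mixed mock modular forms and Eisenstein series}

Let $\vartheta:=\sum_{n\in\Z}q^{n^2}$. A function on $\HH$ \emph{transforms with weight $\kappa\in\frac12\Z$} if its quotient by $\vartheta^{2\kappa}$ is invariant under a finite index subgroup of $\SL_2(\Z)$. Modular forms are holomorphic, also at the cusps.

\begin{definition}\label{defmock}
For a modular form $g$ of weight $\kappa=1/2$, or a cusp form $g$ of weight $\kappa=3/2$, put
$$
g^*(\tau):=\int_v^\infty\overline{g(u+\ii(2y-v))}\,y^{\kappa-2}\,dy.
$$
A Laurent series $f$ in a root of $q$ which converges on $\HH$ is \emph{mixed mock modular} if a finite sum
$$
\wh f=f+\theta^*+\sum_\nu G_\nu g_\nu^*
$$
transforms with weight $3/2$, where $\theta$ and the $G_\nu$ are modular forms of weights $1/2$ and $1$, and the $g_\nu$ are cusp forms of weight $3/2$. It is \emph{mock modular} if this is possible with all $G_\nu=0$. Then $\wh f$ is a harmonic Maass form with holomorphic part $f$. \hfill$\oslash$
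\end{definition}

Both notions are preserved when $\tau$ is multiplied by a positive rational number.

Let $\saw{\alpha}:=\alpha-\lfloor\alpha\rfloor-\frac12$ for $\alpha\notin\Z$, and $\saw\alpha:=0$ for $\alpha\in\Z$. We give the divergent sum $\sum_{m\in\mu+M\Z}\sgn m$ its zeta-regularized value $-2\saw{\mu/M}$. With this reading of the constant term,
$$
A(\alpha,\beta):=\sum_{m\in\alpha+\Z,\ n\in\beta+\Z}\frac{\sgn m+\sgn n}2\,q^{mn}\qquad(\alpha,\beta\in\Q)
$$
is a modular form of weight 1. It is one of the Eisenstein series of E.~Hecke \cite{Hec}.

For a series $\sum c(n)q^n$, let $\res$ denote the residue of $\sum_{n>0}c(n)n^{-s}$ at $s=1$. The Laurent expansion of the Hurwitz zeta function and the reflection formula for $\Gamma'/\Gamma$ give
\begin{equation}\label{res}
\res A(\alpha,\beta)=\pi(\cot\pi\alpha+\cot\pi\beta),
\end{equation}
where the cotangent is taken to be $0$ at its poles. Rescaling $\tau$ multiplies $\res$ by a positive number. In particular
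\begin{equation}\label{Azero}
A(\alpha,\beta)=0\ \Longrightarrow\ \alpha+\beta\in\Z\ \text{ or }\ 2\alpha,2\beta\in\Z.
\end{equation}

\subsection{The completion}

Call $\phi:\Q^3\to\C$ \emph{admissible} if it is even and, for some $M$, is supported on $\frac1M\Z^3$ and invariant under $M\Z^3$. Define
$$
\rho(x):=\frac14\sum_k\sgn(x_k)(\sgn w_i+\sgn w_j)-\frac12,\qquad T_\phi:=\frac12\sum_x\rho(x)\phi(x)q^{Q(x)}.
$$
We have $\sgn(w_k)(\sgn x_i+\sgn x_j)=1+\sgn(x_ix_j)$ unless $x_i=x_j=0$. So $\rho=1$ if the coordinates are all positive or all negative, and $\rho=\frac12$ if one of them vanishes and the other two have a positive product. Moreover $\rho(0)=-\frac12$, and $\rho=0$ elsewhere. Hence $\rZ_{c_1}=T_\phi$ for the characteristic function $\phi$ of $\Lambda_{c_1}$. The series of Theorem \ref{refined} is by definition $T_\phi$ for the characteristic function of $\X(\xi)$.

The triple $(x_k,w_i,w_j)$ is a coordinate system on $\Q^3$. For $t\in\Q$ put
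$$
\G_{k,t}:=\sum_{x:\,x_k=t}\phi(x)\frac{\sgn w_i+\sgn w_j}2\,q^{w_iw_j},\qquad\G_t:=\G_{1,t}+\G_{2,t}+\G_{3,t},
$$
with constant terms regularized as above. These are modular forms of weight 1, and they are odd and periodic in $t$. Let
$$
\delta_3(t):=\frac1M\sum_{s\in\Q/M\Z}\phi(t,-t,s),
$$
define $\delta_1,\delta_2$ by cyclic permutation, and put $\delta:=\delta_1+\delta_2+\delta_3$. Finally let $B(x,y):=Q(x+y)-Q(x)-Q(y)$, and define the admissible function
$$
\phi^\vee(y):=\frac1{\sqrt2M^3}\sum_{x\in\Q^3/M\Z^3}\phi(x)\ee(-B(x,y))
$$
if $B(y,M\Z^3)\subset\Z$, and $\phi^\vee(y):=0$ otherwise.

\begin{theorem}\label{completion}
For admissible $\phi$, the function
$$
\wh T_\phi(\tau):=T_\phi(\tau)+\sum_{t\in\Q}q^{-t^2}\int_v^\infty\Big(\frac{\delta(t)}{8\pi y^{3/2}}-\frac{t\,\G_t(\tau)}{2y^{1/2}}\Big)e^{-4\pi t^2y}\,dy
$$
satisfies
$$
\wh T_\phi(\tau+1)=\wh T_{\ee(Q)\phi}(\tau),\qquad\wh T_\phi(\tau)=-(-\ii\tau)^{-3/2}\,\wh T_{\phi^\vee}(-1/\tau).
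$$
In particular $T_\phi$ is mixed mock modular.
\end{theorem}

\begin{proof}
The first law is clear. Up to a root of unity, the operators $\phi\mapsto\ee(Q)\phi$ and $\phi\mapsto\phi^\vee$ generate the Weil representation of the even lattice $M\Z^3$, which has finite image. So the two laws imply that $\wh T_\phi$ transforms with weight $3/2$. It has the shape required in Definition \ref{defmock}, with $\theta=\frac1{8\pi}\sum\overline{\delta(t)}q^{t^2}$, $g_\nu=\sum_{t\equiv\nu\,(M)}tq^{t^2}$ and $G_\nu=-\frac12\G_\nu$. It remains to prove the second law.

\smallskip\noindent\emph{Step 1: a kernel.} Let $S(t):=\operatorname{erf}(2\sqrt\pi\,t)$ and $R:=S-\sgn$, so that $|R(t)|\le e^{-4\pi t^2}$. Put
\begin{equation}\label{p}
p(x):=\frac14\sum_kS(x_k)(\sgn w_i+\sgn w_j)-\frac12=\rho(x)+\frac14\sum_kR(x_k)(\sgn w_i+\sgn w_j)
\end{equation}
and $f_\tau(x):=p(\sqrt v\,x)\ee(\tau Q(x))$. On the support of $\rho$ we have $2Q=\sum|x_kw_k|$. Hence
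\begin{equation}\label{bound}
|f_\tau(x)|\le e^{-\pi v\sum|x_kw_k|}+\sum_ke^{-2\pi v(x_k^2+|w_iw_j|)}.
\end{equation}
So $f_\tau$ is bounded, and it decays exponentially on any region where all $|w_k|$ are bounded away from $0$.

The Laplacian of $B$ is $\Box=2\partial_{w_i}\partial_{w_j}-\frac12\partial_{x_k}^2$ in the coordinates $(x_k,w_i,w_j)$. Each term $S(x_k)\sgn w_i$, and hence $p$, is therefore annihilated as a distribution by $\sum_lx_l\partial_{x_l}-\frac1{4\pi}\Box$. Choose coordinates in which $2Q=y_1^2-y_2^2-y_3^2$, and let $D_l:=\pi y_l^2-\frac1{4\pi}\partial_{y_l}^2$. The equation becomes $(D_1-D_2-D_3)f_\ii=\frac32f_\ii$. So the Hermite expansion of the tempered distribution $f_\ii$ only contains products $\psi_{n_1}(y_1)\psi_{n_2}(y_2)\psi_{n_3}(y_3)$ of Hermite functions with $n_1-n_2-n_3=2$.

The Fourier transform of $\psi_n(\sqrt v\,y)e^{\pi\ii uy^2}$ with kernel $\ee(yy')$ is $(-\ii\tau)^{-1/2}(-|\tau|/\tau)^n$ times the same function for $-1/\tau$. We use this for $y_1$, and its complex conjugate for $y_2,y_3$. It follows that the Fourier transform of $f_\tau$, with kernel $\ee(B(x,x'))$ and self-dual measure $\sqrt2\,dx$, is $-(-\ii\tau)^{-3/2}f_{-1/\tau}$.

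\smallskip\noindent\emph{Step 2: Poisson summation.} For $z=\alpha\tau+\beta$ with $\alpha,\beta\in\R^3$, put
\begin{align*}
\Theta_\phi(\tau,z)&:=\sum_x\phi(x)\,p(\sqrt v(x+\alpha))\,q^{Q(x)}\ee(B(x,z))\\
&\phantom{:}=\ee(-\tau Q(\alpha))\sum_x\phi(x)f_\tau(x+\alpha)\ee(B(x,\beta)).
\end{align*}
Read as an identity of distributions in $(\alpha,\beta)$, the Poisson formula extends by continuity from Schwartz functions to tempered distributions. It gives
\begin{equation}\label{jacobi}
\Theta_\phi(\tau,z)=-(-\ii\tau)^{-3/2}\ee(-Q(z)/\tau)\,\Theta_{\phi^\vee}(-1/\tau,-z/\tau).
\end{equation}
Take one $M$ for both $\phi$ and $\phi^\vee$. Where no $w_k(\alpha)$ or $w_k(\beta)$ lies in $\frac1M\Z$, both series converge locally uniformly to continuous functions by \eqref{bound}. There \eqref{jacobi} holds pointwise. This includes $z=(\epsilon,\epsilon,\epsilon)$ for small $\epsilon$ with $0<\arg\epsilon<\arg\tau$. For these, both $\epsilon$ and $-\epsilon/\tau$ lie in $\HH$.

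\smallskip\noindent\emph{Step 3: the limit $z\to0$.} Let $\epsilon\to0$ along a ray in $\HH$, and put $\alpha_0:=\im(\epsilon)/v>0$. By \eqref{bound}, dominated convergence applies to the terms with all $w_k(x)\ne0$. Now let $w_3(x)=0$, so that $x=(t,-t,s)$ and $Q(x)=-t^2$. With $S_k:=S(\sqrt v(x_k+\alpha_0))$ and $\alpha_0$ small,
$$
2p(\sqrt v(x+\alpha))=\begin{cases}S_1+S_2+S_3-1&\text{if }s\ge|t|,\\-S_3-1&\text{if }s<-|t|,\\S_1-1&\text{if }-t\le s<t,\\S_2-1&\text{if }t\le s<-t.\end{cases}
$$
After removing $S_1+S_2$ for $s>|t|$, this is $O(e^{-4\pi v(\max(|s|,|t|)-\alpha_0)^2})$, so dominated convergence applies again. The removed terms vanish at $\alpha_0=0$, and their sum is
$$
\sum_t\frac{S_1+S_2}2\,q^{-t^2}\sum_{s>|t|}\phi(t,-t,s)\ee(2s\epsilon).
$$
Here $(S_1+S_2)/2\alpha_0\to4\sqrt v\,e^{-4\pi vt^2}$, with the bound $O(e^{-4\pi v(|t|-\alpha_0)^2})$. Also $\epsilon$ times the inner sum tends to $-\delta_3(t)/4\pi\ii$, and is bounded uniformly in $t$. Since $\alpha_0/\epsilon=(1-\bar\epsilon/\epsilon)/2\ii v$, the three planes together give
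$$
\lim\Theta_\phi(\tau,z)=\sum_x\phi(x)f_\tau(x)+\Big(1-\frac{\bar\epsilon}\epsilon\Big)U_\phi,\qquad U_\phi:=\frac1{2\pi\sqrt v}\sum_t\delta(t)e^{-4\pi vt^2}q^{-t^2}.
$$
The sum over $x$ converges absolutely. We insert this in \eqref{jacobi} and let $\arg\epsilon$ vary. Comparing the terms without $\bar\epsilon/\epsilon$ shows that $\sum_x\phi(x)f_\tau(x)+U_\phi$ satisfies the second law.

\smallskip\noindent\emph{Step 4: this function is $2\wh T_\phi$.} We use the second expression in \eqref{p}. The term $\rho$ gives $2T_\phi$. The terms with $w_iw_j\ne0$ give $\frac12\sum_tR(\sqrt v\,t)q^{-t^2}\G_t$, without the constant terms of the $\G_t$. The remaining terms lie on the planes $w_k=0$. On $w_3=0$ they are
$$
\frac14\sum_tR(\sqrt v\,t)q^{-t^2}\sum_s\phi(t,-t,s)\big(\sgn(s+t)-\sgn(s-t)\big).
$$
We have
$$
\sum_{s\in\mu+M\Z}\big(\sgn(s+t)-\sgn(s-t)\big)=\frac{4t}M-2\saw{\tfrac{\mu+t}M}+2\saw{\tfrac{\mu-t}M}.
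$$
So the three planes supply exactly the missing constant terms, and in addition $\sum_t\delta(t)\,tR(\sqrt v\,t)q^{-t^2}$. The claim now follows from
\begin{gather*}
R(\sqrt v\,t)=-2t\int_v^\infty e^{-4\pi t^2y}y^{-1/2}dy,\\
tR(\sqrt v\,t)+\frac{e^{-4\pi vt^2}}{2\pi\sqrt v}=\frac1{4\pi}\int_v^\infty e^{-4\pi t^2y}y^{-3/2}dy.\qedhere
\end{gather*}
\end{proof}

\section{Coefficients of mixed mock modular forms}

In this section we show that the forms $\G_t$ cannot be removed from the completion, and that a non-zero mixed mock modular form cannot have small coefficients. Both facts come from moving the endpoint of the integrals in Definition \ref{defmock}.

Let $W=\theta^*+\sum G_\nu g_\nu^*$, and let $\Gamma\subset\Gamma_1(4)$ be a finite index subgroup under which all functions involved transform. Put $J(\gamma,\tau):=\vartheta(\gamma\tau)/\vartheta(\tau)$ and $\hgt(\tau):=\max_{\gamma\in\SL_2(\Z)}\im\gamma\tau$. For $z\in\HH$ let $y:=(\tau-\bar z)/2\ii$, which has positive real part. Consider the antiholomorphic form in $z$
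$$
\omega_\tau:=\Big(\overline{\theta(z)}\,y^{-3/2}+\sum_\nu G_\nu(\tau)\overline{g_\nu(z)}\,y^{-1/2}\Big)dy,\qquad W(\tau,z):=\int_\tau^z\omega_\tau.
$$

\begin{lemma}\label{extend}
The function $W(\tau,z)$ extends continuously to $\HH\times(\HH\cup\PP^1(\R))$. We have $W(\tau,\infty)=W(\tau)$, and for $\gamma\in\Gamma$
$$
W(\gamma\tau,\gamma z)=J(\gamma,\tau)^3W(\tau,z),\qquad v^{3/4}|W(\tau,z)|\ll\hgt(\tau)^{1/4}.
$$
\end{lemma}

\begin{proof}
Under $\gamma$, the function $y^{1/2}$ is divided by $J(\gamma,\tau)\overline{J(\gamma,z)}$, and $dy$ is divided by $\overline{J(\gamma,z)}^{\,4}$. This gives the transformation law.

Integrate along a geodesic from $\tau$ with arc length $\sigma$. Then $|y|^2=v\im(z)\cosh^2(\sigma/2)$ and $|dy|=\frac12\im(z)\,d\sigma$. With $Y:=\hgt(\tau)$ we have $Ye^{-\sigma}\le\hgt(z)\le Ye^\sigma$. A modular form $g$ of weight $\kappa$ satisfies $\im(z)^{\kappa/2}|g(z)|\ll\hgt(z)^{\kappa/2}$, and for a cusp form the right side can be replaced by $\hgt(z)^{-1}$. Hence
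$$
v^{3/4}|\omega_\tau|\ll\big(Y^{1/4}e^{-\sigma/2}+Y^{1/2}\min(1,e^\sigma/Y)\,e^{-\sigma/4}\big)d\sigma.
$$
The integral over $\sigma\ge0$ is $O(Y^{1/4})$. It converges uniformly in the direction of the geodesic and locally uniformly in $\tau$, which gives the extension. The vertical geodesic gives $W(\tau)$.
\end{proof}

\begin{corollary}\label{criterion}
$T_\phi$ is mock modular if and only if $\G_t=0$ for all $t$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{completion}. Suppose $T_\phi$ is mock modular. The difference $W$ of its two completions transforms with weight $3/2$. By Lemma \ref{extend}, $W(\tau,\gamma^{-1}\infty)=W(\tau,\infty)$ for all $\gamma\in\Gamma$. So $W(\tau,\cdot)$ is constant on a dense subset of $\PP^1(\R)$, and by the maximum principle it is constant. Therefore
$$
\overline{\theta(z)}+y\sum_\nu G_\nu(\tau)\overline{g_\nu(z)}=0.
$$
Translating $\tau$ by a period of the $G_\nu$ changes $y$ only, so the sum over $\nu$ vanishes. This sum is $-\sum_{t>0}t\,\G_t(\tau)\overline{\ee(t^2z)}$, and $\G_t$ is odd in $t$.
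\end{proof}

\begin{proposition}\label{meansquare}
Let $f=\sum c(n)q^n\ne0$ be mixed mock modular. Then $\sum_{n\le D}|c(n)|^2$ is not $o(D^{3/2})$. If moreover $v^{3/4}|\wh f|\ll\hgt^{1/4}$, then $\sum_{n\le D}|c(n)|^2\sim CD^{3/2}$ for some $C>0$.
\end{proposition}

\begin{proof}
Write $\wh f=f+W$. By Lemma \ref{extend},
$$
\Phi(\tau,r):=v^{3/2}|\wh f(\tau)-W(\tau,r)|^2
$$
is a continuous function on $\Gamma\backslash(\HH\times\PP^1(\R))$, the unit tangent bundle of $\Gamma\backslash\HH$. It is not zero, since $\Phi(\tau,\infty)=v^{3/2}|f(\tau)|^2$. Its mean over the closed horocycle $\{(u+\ii v,\infty)\}_u$ is
$$
I(v):=v^{3/2}\sum_n|c(n)|^2e^{-4\pi nv}.
$$
By a theorem of P.~Sarnak \cite{Sar}, these horocycles become equidistributed in the unit tangent bundle as $v\to0$. So $\liminf I(v)\ge\int\Phi>0$, which gives the first statement.

Under the extra hypothesis $\Phi\ll\hgt^{1/2}$. Let $v\le1\le Y$. If $\hgt(u+\ii v)>Y$, then $mu$ lies within $(v/Y)^{1/2}$ of an integer for some $1\le m<(vY)^{-1/2}$. The $u\in[0,1]$ with this property have measure at most $2/Y$. So $\Phi$ is uniformly integrable on the horocycles, and $I(v)\to\int\Phi<\infty$. Karamata's Tauberian theorem completes the proof.
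\end{proof}

\section{Theta series and class numbers}

We identify $x\in\R^3$ with the binary form $w_1X^2-2x_3XY+w_2Y^2$. This form has discriminant $-4Q(x)$, and its values at $(1,0),(0,1),(1,1)$ are $w_1,w_2,w_3$. The rays of positive definite forms make up a hyperbolic plane on which $\PSL_2(\Z)$ acts. The octant $x_1,x_2,x_3\ge0$ is an ideal triangle, of area $\pi$. Its translates under $\PSL_2(\Z)$ tile the plane, and its stabilizer has order 3.

For admissible $\phi$, let $\bar\phi$ be the average of its finitely many translates under $\SL_2(\Z)$. Put
$$
h_\phi(\Delta):=3\sum_{[x]}\frac{\bar\phi(x)}{|\PSL_2(\Z)_x|},
$$
summed over the classes of positive definite $x$ with $4Q(x)=\Delta$. For the characteristic function of $\Lambda_{c_1}$ this is $h(\Delta)$. For that of $\X(\xi)$ it is the class number meant in Theorem \ref{refined}.

\subsection{Exact formulae}

In the coordinates $(x_k,w_i,w_j)$ define the isometries
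$$
\sigma_k(x):=(-x_k,w_i,w_j),\qquad\iota_k(x):=\Big(-x_k,\frac{a_i}{a_j}w_j,\frac{a_j}{a_i}w_i\Big).
$$
The first is the reflection in the side $x_k=0$ of the triangle. The second is a half-turn about a point of this side.

\begin{proposition}\label{tiling}
Let $\phi$ be admissible.
\begin{enumerate}[i)]
\item $T_{\bar\phi}=-\frac14\phi(0)+\sum_{\Delta>0}h_\phi(\Delta)q^{\Delta/4}$, and this series is mock modular.
\item $h_{\phi\circ g}=h_\phi$ for every rational isometry $g$ of $Q$.
\item If $\phi$ is invariant under $\sigma_1,\sigma_2,\sigma_3$, or under $\iota_1,\iota_2,\iota_3$, then $T_\phi=T_{\bar\phi}$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The tiling gives $\sum_{\gamma\in\PSL_2(\Z)}\rho(\gamma x)=3$ for positive definite $x$, and the formula follows. The map $(x_k,w_i,w_j)\mapsto(-x_k,w_j,w_i)$ lies in $\PSL_2(\Z)$. So for $\bar\phi$ the odd function $t\mapsto\G_{k,t}$ is also even, and hence zero.

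ii) Let $\Gamma$ be a group of isometries of $Q$ which preserves the positive cone and $\phi$, and is commensurable with $\PSL_2(\Z)$. The number
\begin{equation}\label{mass}
\frac\pi{\operatorname{covol}\Gamma}\sum_{x\bmod\Gamma}\frac{\phi(x)}{|\Gamma_x|}\qquad(x\text{ positive definite, }4Q(x)=\Delta)
\end{equation}
is unchanged on passing to a finite index subgroup, so it does not depend on $\Gamma$. It is therefore linear in $\phi$ and invariant under rational isometries. In particular it is the same for $\phi$ and $\bar\phi$. Taking $\Gamma=\PSL_2(\Z)$ for $\bar\phi$ shows that it equals $h_\phi(\Delta)$.

iii) We may assume $\phi\neq0$. Let $\Gamma$ be generated by the three involutions. By Poincar\'e's polygon theorem, $\Gamma$ is discrete with the triangle as a fundamental domain. For the half-turns this requires that the cycle transformation at the ideal vertices preserves horocycles. This holds because $\iota_k$ exchanges the null vectors $e_i/a_i$ and $e_j/a_j$, where $e_1,e_2,e_3$ is the standard basis, so that $\iota_2\iota_1\iota_3$ fixes $e_1$.

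The group $\Gamma$ has finite covolume and preserves the lattice generated by the support of $\phi$. It is therefore commensurable with $\PSL_2(\Z)$. Its covolume is $\pi$ and $\sum_{\gamma\in\Gamma}\rho(\gamma x)=1$ for positive definite $x$. So \eqref{mass} is the coefficient of $q^{\Delta/4}$ in $T_\phi$.
\end{proof}

\subsection{The error term}

\begin{proposition}\label{error}
Let $\phi$ be admissible and supported on integral forms, and write $T_\phi-T_{\bar\phi}=\sum r(\Delta)q^{\Delta/4}$.
\begin{enumerate}[i)]
\item Either $r=0$, or $\sum_{\Delta\le D}|r(\Delta)|^2\sim CD^{3/2}$ with $C>0$.
\item $r(\Delta)=o(H(\Delta))$ as $-\Delta\to-\infty$ through discriminants.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Let $\psi:=\phi-\bar\phi$. The two operators of Theorem \ref{completion} commute with the action of $\SL_2(\Z)$ on forms. So the expansion of $\wh T_\psi$ at any cusp is $\wh T_{\psi'}$ for some $\psi'$ with average zero. Then $\psi'(0)=0$, and hence $\wh T_{\psi'}=O(v^{-1/2})$ as $v\to\infty$. Thus $v^{3/4}|\wh T_\psi|\ll\hgt^{1/4}$, and Proposition \ref{meansquare} applies.

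ii) Let $\mathbf G=\mathrm{PGL}_2=\mathrm{SO}(Q)$, and fix a positive definite form $x_0$. For a primitive positive definite form $f$ of discriminant $-\Delta$, let $\mathbf T$ be its stabilizer and choose $g_f\in\mathbf G(\R)$ with $g_fx_0\in\R_{>0}f$. Let $\mu_f$ be the $\mathbf T(\A)$-homogeneous probability measure on $\mathbf T(\Q)\backslash\mathbf T(\A)g_f$, a subset of
$$
\mathbf G(\Q)\backslash\mathbf G(\A)=\mathbf G(\Z)\backslash\big(\mathbf G(\R)\times\mathbf G(\wh\Z)\big).
$$
We use W.~Duke's theorem \cite{Duk} in its adelic form \cite[Thm.~4.6]{ELMV}: every weak limit of the $\mu_f$ as $\Delta\to\infty$ is a probability measure invariant under the image of $\SL_2(\A)$.

Regard $\psi$ as a function on integral forms modulo some $M$. For a form $y$ modulo $M$ define the bounded function
$$
F_y(g,\kappa):=\sum_{\gamma\in\mathbf G(\Z)}\rho(\gamma gx_0)\,\psi(\gamma\kappa y),\qquad(g,\kappa)\in\mathbf G(\R)\times\mathbf G(\wh\Z).
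$$
By $\SL_2(\R)$-invariance, its discontinuities form a null set for any limit measure. By $\SL_2(\wh\Z)$-invariance and $\bar\psi=0$, its integral against any limit measure vanishes. There are finitely many $y$, so $\int F_y\,d\mu_f\to0$ uniformly in $y$.

On the support of $\mu_f$, the form $\kappa f$ is a primitive integral form of discriminant $-\Delta$ on the ray of $gx_0$, and its class is uniformly distributed in the class group. So for $\Delta>4$, the integral $\frac12\int F_{nf}\,d\mu_f$ is the sum of $\rho(x)\psi(nx)$ over the primitive positive definite $x$ of discriminant $-\Delta$, divided by the order of the class group. Now split $r(\Delta)$ according to the content $n$ of the forms. For every $\varepsilon>0$ we get $|r(\Delta)|\le\varepsilon H(\Delta)+O_\varepsilon(1)$, and $H(\Delta)\to\infty$.
\end{proof}

\section{Generating functions of weighted projective planes}

By Corollary \ref{criterion}, it remains to decide when the forms $\G_t$ vanish.

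\subsection{Fixed first Chern class}

Let $\phi$ be the characteristic function of $\Lambda_{c_1}$. Since $w_k=w_i+w_j-2x_k$, for $t\in\frac{c_1}2+\Z$ we have
\begin{equation}\label{Gk}
\G_{k,t}=\sum_{\substack{m,n\in\Z\\a_im+a_jn\equiv2t\ (a_k)}}\frac{\sgn m+\sgn n}2\,q^{a_ia_jmn}.
\end{equation}

\begin{proposition}\label{class}
If $\G_t=0$ for all $t$, then Table \ref{table} has an entry for the weights and the parity of $c_1$. If it has an entry, then $T_\phi=T_{\bar\phi}$.
\end{proposition}

\begin{proof}
Until Step 4 we exclude the case in which $c_1$ and some $d_k$ are both even. In Steps 1 and 2 we assume $\G_t=0$ for all $t$.

\smallskip\noindent\emph{Step 1: condition \eqref{star} holds.} Otherwise some $d_k$, say $d_3$, has a divisor $\ell$ which is an odd prime, or which equals $4$ while $c_1$ is odd. Average \eqref{Gk} over the $t\in\frac{c_1}2+\Z$ with $2t\equiv a_3\bmod\ell$. The function $\G_{3,t}$ is odd and has period $a_3$, which is prime to $\ell$, so its average is zero. The average of $\G_{1,t}$ is a positive multiple of
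$$
\sum\frac{\sgn m+\sgn n}2\,q^{a_2a_3mn},
$$
where $n\equiv1\bmod\ell$ and, if $a_1$ is even, $a_2m+a_3n\equiv c_1\bmod2$. By \eqref{res}, $\res$ of this series is a positive multiple of
$$
\begin{cases}\cot\frac\pi\ell&\text{if $a_1$ is odd or $\ell=4$},\\
\cot\frac\pi{2\ell}-\tan\frac\pi{2\ell}&\text{if $a_1$ is even and $\ell,a_2$ are odd},\\
\cot\frac\pi{2\ell}&\text{if $a_1,a_2$ are even and $\ell$ is odd}.\end{cases}
$$
In the last case we used that $c_1$ and $a_3$ are odd. All three numbers are positive, and the same applies to $\G_{2,t}$. This contradicts $\G_t=0$.

\smallskip\noindent\emph{Step 2: the weights.} By \eqref{star}, the periods $a_k/\gcd(2,a_k)$ of the three functions $t\mapsto\G_{k,t}$ are pairwise coprime. Their sum vanishes, so each is constant, and being odd it is zero. Let $R_l$ be the multiset of residues $a_im+a_jn\bmod a_k$ with $m,n>0$ and $mn=l$. If $a_k$ is even, we keep only the residues with the parity of $c_1$. By \eqref{Gk}, each $R_l$ is invariant under negation.

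If $a_k$ is odd or $c_1$ is even, then $R_1=\{a_i+a_j\}$, so $a_k\mid2(a_i+a_j)$. Now let $a_k$ be even and $c_1$ odd. If $a_i,a_j$ are odd, then
$$
R_2=\{a_i+2a_j,\,2a_i+a_j\},\qquad R_4=\{a_i+4a_j,\,4a_i+a_j\}.
$$
An invariant pair of odd residues has sum zero, because an odd residue equal to its negative is $a_k/2$. So $a_k$ divides $3(a_i+a_j)$ and $5(a_i+a_j)$, and hence $a_i+a_j$. If $a_j$ is even, then $R_1=\{a_i+a_j\}$ and $R_2=\{a_i+2a_j\}$ both equal $\{a_k/2\}$, so $a_k\mid a_j$. By symmetry $a_j=a_k=d_i=2$. Then the odd weight $a_i$ divides $8$, and the plane is $\PP(1,2,2)$.

In all other cases the weights are pairwise coprime, and we have shown
\begin{equation}\label{cartier}
a_k\mid\gcd(2,c_1)(a_i+a_j)\quad\text{for all }k.
\end{equation}
Equivalently $N\mid\gcd(2,c_1)(a_1+a_2+a_3)$. For $a_1\le a_2\le a_3$ this forces $a_1a_2\le6$ and $a_3\mid2(a_1+a_2)$. The solutions are $(1,1,1),(1,1,2),(1,2,3)$ for any $c_1$, and $(1,1,4),(1,4,5),(1,3,8)$ for even $c_1$.

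\smallskip\noindent\emph{Step 3: the converse.} For $\PP(1,2,2)$ and odd $c_1$, the set $\Lambda_{c_1}$ is defined by the parities of the $w_k$, so it is invariant under the $\sigma_k$. Next let the weights be pairwise coprime and satisfy \eqref{cartier}. For $x\in\Lambda_{c_1}$ put $n_l:=w_l/a_l$ and $x':=\iota_k(x)$. Then $x_k'=-x_k$, $w_i'=a_in_j$ and $w_j'=a_jn_i$. Moreover
\begin{equation}\label{turn}
(x_i',x_j')=(a_i+a_j)(n_i,n_j)-(x_j,x_i)\equiv(a_i+a_j)(n_i,n_j)+(x_i,x_j)\bmod a_k.
\end{equation}
If $a_k\nmid a_i+a_j$, then $a_k$ and $c_1$ are even, and $n_i+n_j\equiv w_1+w_2+w_3\equiv0\bmod2$. In either case $a_k\mid w_k'$. So $\Lambda_{c_1}$ is invariant under the $\iota_k$. Proposition \ref{tiling} gives $T_\phi=T_{\bar\phi}$.

\smallskip\noindent\emph{Step 4: the excluded case.} Let $c_1$ and $d_3$ be even. Then $a_3$ is odd and all $w_k$ are even on $\Lambda_0$. Hence
\begin{equation}\label{double}
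\Lambda_0=2\Lambda_0'\sqcup2\Lambda_1',
\end{equation}
where the primes refer to the weights $(a_1/2,a_2/2,a_3)$. The two parts contribute to $\G_t$ for even and odd $t$ respectively. If all $\G_t$ vanish, then Steps 1 and 2 for $\Lambda_1'$ show that the smaller weights are $(1,1,1)$, $(1,1,2)$, $(1,2,2)$ or $(1,2,3)$, up to order. Keeping an odd weight and doubling the other two gives
$$
(1,2,2),\quad(1,2,4),\quad(1,4,4),\quad(1,4,6),\quad(2,3,4).
$$
Conversely, treat these five planes in the order listed. Each time $T_\phi=T_{\bar\phi}$ is already known for $\Lambda_0'$ and $\Lambda_1'$, and follows for $\Lambda_0$ by \eqref{double}.
\end{proof}

\subsection{Fixed local type}

Now let $\phi$ be the characteristic function of $\X(\xi)$. A coset $\mu+L$ contributes to $\G_{k,t}$ only if $t\equiv\mu_k\bmod m_k$, and then its contribution is
\begin{equation}\label{coset}
A\Big(\frac{t+\mu_i}{m_i},\frac{t+\mu_j}{m_j}\Big)(m_im_j\tau).
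\end{equation}

\begin{lemma}\label{isolated}
Suppose $\G_t=0$ for all $t$, and $a_3$ is prime to $a_1a_2$. Then $\G_{3,t}=0$ for all $t$, and \eqref{Kinv} holds for $k=3$.
\end{lemma}

\begin{proof}
Given $t\in\frac{c_1}2+\Z$, choose $t'$ with $t'\equiv t\bmod m_3$ and $t'\equiv-t\bmod a_3$. In the coordinates $(x_1,w_2,w_3)$, replace $x_1=t$ by $t'$. This does not change $x$ modulo $m_3$. It also preserves the conditions modulo $a_3$ defining $\X(\xi)$, which read $w_3\equiv0$ and $x_1\equiv\pm\xi_1$. So $\G_{1,t'}=\G_{1,t}$, and likewise $\G_{2,t'}=\G_{2,t}$. The same argument in the coordinates $(x_3,w_1,w_2)$, with the roles of $a_3$ and $m_3$ exchanged, gives $\G_{3,t'}=\G_{3,-t}=-\G_{3,t}$. Hence $2\G_{3,t}=\G_t-\G_{t'}=0$.

Put $\kappa:=a_1a_2^{-1}$ and $s:=2\xi_1a_1^{-1}$ in $\Z/a_3$. As $t$ runs through $\xi_3+m_3\Z$, the element $m:=(t+\xi_1)a_1^{-1}$ runs through $\Z/a_3$. The points of $\X(\xi)$ with $x_3=t$ are those for which $(w_1/a_1,w_2/a_2)$ is integral and congruent to $(m,\kappa(m-s))$ or $(m-s,\kappa m)$ modulo $a_3$. So \eqref{res} gives, for all $m$,
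$$
F(m)+F(m-s)=0,\qquad F(m):=\cot\frac{\pi m}{a_3}+\cot\frac{\pi\kappa m}{a_3}.
$$
We take the finite Fourier transform, using $\sum_m\cot(\pi m/a_3)\ee(lm/a_3)=-2\ii a_3\saw{l/a_3}$. This gives
$$
\big(1+\ee(ls/a_3)\big)\big(\saw{l/a_3}+\saw{l\kappa^{-1}/a_3}\big)=0\quad\text{for all }l.
$$
The second factor vanishes only if $a_3\mid l(a_1+a_2)$. If $a_3\nmid a_1+a_2$, then $l=1$ gives $s\equiv a_3/2$, and $l=2$ gives $a_1+a_2\equiv a_3/2$. This is \eqref{Kinv}.
\end{proof}

\begin{proposition}\label{classtype}
Let $\X(\xi)$ be primitive. If $\G_t=0$ for all $t$, then (a) or (b) of Theorem \ref{refined} holds. In both cases $T_\phi=T_{\bar\phi}$.
\end{proposition}

\begin{proof}
Assume $\G_t=0$ for all $t$. By \eqref{congr} and primitivity, $w_k(\xi)\equiv-2\xi_k$ is a unit modulo $d_k$. If $d_k>1$, then the signs $\epsilon_i,\epsilon_j$ in the definition of $\X(\xi)$ are equal, and any one coordinate of $x$ modulo $d_k$ determines them. We distinguish three cases.

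\smallskip\noindent\emph{Case (1): all $d_k=1$.} Lemma \ref{isolated} applies at each fixed point and gives (a).

\smallskip\noindent\emph{Case (2): $d_2,d_3>1$.} Here $\X(\xi)=\pm(\xi+L)$. Take $t=\xi_1$. By \eqref{congr}, none of $-\xi_1,\pm\xi_2,\pm\xi_3$ is congruent to $t$ modulo $d_2d_3$. So $\G_t$ consists of one term \eqref{coset}. With $n_l:=w_l(\xi)/a_l$, which is prime to $d_l$, this term is a rescaling of $A(n_2d_3/a_1,n_3d_2/a_1)$. The sum of the two arguments is not an integer, since $n_2d_3+n_3d_2$ is prime to $d_2$. Their denominators are divisible by $d_2$ and $d_3$ respectively, and one of these is at least 3. This contradicts \eqref{Azero}.

\smallskip\noindent\emph{Case (3): $d_1=d_2=1$ and $d:=d_3>1$.} Lemma \ref{isolated} gives $\G_{1,t}+\G_{2,t}=0$. Let $b_1:=a_1/d$, so that $m_3=a_2b_1$. Choose $t\equiv\xi_1\bmod a_2a_3$ with $t+\xi_3\equiv a_2\bmod m_3$. The points of $\X(\xi)$ with $x_1=t$ lie in $\xi+L$. So $\G_{1,t}$ is a rescaling of $A(1/b_1,n/db_1)$, where $n:=(t+\xi_2)/a_3$ is prime to $d$.

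Suppose $b_1>1$. A point with $x_2=t$ would have $\epsilon_1=1$, so $t\equiv\xi_2\equiv-\xi_3\bmod a_1$ and $a_1\mid a_2$, which is false. Hence $\G_{2,t}=0$, and so $A(1/b_1,n/db_1)=0$. Since $d+n$ is prime to $d$, \eqref{Azero} forces $b_1=2$ and $d\mid n$, a contradiction. Therefore $a_1=d$, and by symmetry $a_2=d$.

Now $\X(\xi)$ is symmetric in $x_1,x_2$, so $\G_{1,t}=\G_{2,t}$ and $A(0,n/d)=0$. By \eqref{Azero}, $d=2$. Then $a_3$ is odd and \eqref{Kinv} gives $a_3=1$. By primitivity $c_1$ is odd. This is (b).

\smallskip
For the converse, in case (b) we have $\X(\xi)=\Lambda_{c_1}$, and Proposition \ref{class} applies. In case (a), the second alternative of \eqref{Kinv} forces $2\xi_i$, and hence $c_1$, to be even. So \eqref{cartier} holds and $\iota_k$ preserves $\Lambda_{c_1}$. It preserves the representations at the $i$th and $j$th fixed points, because it negates $x_k$. By \eqref{turn} and \eqref{Kinv}, $x_i'\equiv\pm x_i\bmod a_k$, so it also preserves the $k$th. Proposition \ref{tiling} gives $T_\phi=T_{\bar\phi}$.
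\end{proof}

\subsection{Examples}

We evaluate $h(\Delta)$ in the cases of Table \ref{table}. We write $[A,B,C]$ for the form $AX^2+BXY+CY^2$.

\medskip\noindent\textbf{Example 1.} Let the weights be pairwise coprime. There is a matrix in $\SL_2(\Z)$ whose first column is $(1,0),(0,1),(1,1)$ modulo $a_1,a_2,a_3$ respectively. It carries $\Lambda_{c_1}$ to the set of $[A,B,C]$ with $N\mid A$ and $B\equiv c_1\bmod2$. A form $f$ of discriminant $-\Delta$ has $1+(\frac{-\Delta}p)$ zeros in $\PP^1(\mathbb F_p)$, and $p$ more if $p\mid f$. For squarefree $N$, we multiply over the primes $p\mid N$ and sum over the classes. This gives $h(\Delta)=h_N(\Delta)$.

For instance, on $\PP(1,2,3)$ we get $e(23)=h_6(23)=H(23)=3$. The three fixed points have $(w_1,w_2,w_3)=(1,6,6),(2,4,3),(4,2,3)$. On $\PP(1,1,3)$ we have $e(11)=2$, whereas $h_3(11)=3/2$.

\medskip\noindent\textbf{Example 2.} Let the weights be $(1,1,4)$, $(1,4,5)$ or $(1,3,8)$, and let $c_1$ be even. The map $[A,B,C]\mapsto[A/4,B/2,C]$ is one half of a rational isometry. It takes the forms with $N\mid A$ and even $B$ onto the integral forms with $\frac N4\mid A$. Proposition \ref{tiling} ii) and Example 1 give $h(\Delta)=h_{N/4}(\Delta/4)$, with $N/4=1,5,6$.

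\medskip\noindent\textbf{Example 3.} Let the weights be $(1,2,2)$ and let $c_1$ be odd. Modulo 2, the values $(w_1,w_2,w_3)$ of a form are $(1,1,1)$ if $\Delta\equiv3\bmod8$, and a permutation of $(1,0,0)$ if $\Delta\equiv7\bmod8$. So $\pi(f)$ is $0$ or $\frac13$ respectively, and $h(\Delta)=\frac12h_2(\Delta)$. For the five planes in Step 4 of Proposition \ref{class}, \eqref{double} shows that $h(\Delta)$ is the value at $\Delta/4$ for the smaller weights. This gives the remaining entries.

\medskip
We can now prove the theorems of the introduction.

\begin{proof}[Proof of Theorems \ref{general}, \ref{main} and \ref{refined}]
Let $\phi$ be the characteristic function of $\Lambda_{c_1}$ or of $\X(\xi)$. Theorem \ref{completion} and Propositions \ref{tiling} i) and \ref{error} give Theorem \ref{general} and the equivalence of i) and ii). By Proposition \ref{tiling} i), condition i) implies iii). By Corollary \ref{criterion}, condition iii) implies that all $\G_t$ vanish.

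For $\Lambda_{c_1}$, Proposition \ref{class} then gives iv), and shows that iv) implies i). The entries of the table were computed in Examples 1--3. For pairwise coprime weights, \eqref{cartier} is the stated Cartier condition. If iii) fails and $f$ is mock modular, then $\rZ_{c_1}-f$ is a non-zero mixed mock modular form. Proposition \ref{meansquare} and \eqref{ss} give the remaining claim of Theorem \ref{main}.

For $\X(\xi)$, neither the vanishing of the $\G_t$ nor the identity $T_\phi=T_{\bar\phi}$ is affected by scaling. By Lemma \ref{scale} we may therefore take the type to be primitive, and Proposition \ref{classtype} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
If $c_1$ is odd and all $d_k\le2$, then $\rZ_{c_1}$ is a normalization of $\rH_{c_1,0}$ by Lemma \ref{shift}. Both conditions are therefore sufficient, by Theorems \ref{general} and \ref{main}.

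Conversely, let $f$ be a mixed mock modular normalization. After rescaling $\tau$ we may take $\kappa=N/E$. Split $\Lambda_{c_1}$ into the level sets of $\eta$. This gives
$$
f=\sum_\sigma q^\sigma(T_{\phi_\sigma}-P_\sigma),
$$
with finitely many distinct $\sigma\in\Q$ and admissible $\phi_\sigma\ge0$, none of them zero. The series $P_\sigma$ collects the terms from the boundary of the octant, and has coefficients $O(\Delta^\varepsilon)$ by \eqref{ss}. Since $\hgt(\tau)\le1/v$ for $v\le1$, all non-holomorphic parts are $O(v^{-1})$ as $v\to0$, by Lemma \ref{extend}. Hence
\begin{equation}\label{asymp}
\wh f=\sum_\sigma q^\sigma\wh T_{\phi_\sigma}+o(v^{-3/2})\qquad(v\to0).
\end{equation}
By Theorem \ref{completion}, $\wh T_{\phi_\sigma}(\ii y)\sim\frac14\phi_\sigma^\vee(0)y^{-3/2}$ as $y\to0$. So $(\wh T_{\phi_\sigma}/\vartheta^3)(\ii y)$ has a limit $\lambda_\sigma>0$.

Let $\Gamma\subset\Gamma_1(4)$ be a finite index subgroup fixing $\wh f/\vartheta^3$ and all $\wh T_{\phi_\sigma}/\vartheta^3$. For $\gamma\in\Gamma$, evaluate \eqref{asymp} at $\gamma(\ii y)$, where $|\vartheta|^3\asymp v^{-3/2}$ as $y\to0$. We obtain
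$$
\lim_{y\to0}(\wh f/\vartheta^3)(\ii y)=\sum_\sigma\lambda_\sigma\,\ee(\sigma\cdot\gamma(0)).
$$
The left side does not depend on $\gamma$, and the orbit of $0$ is dense in $\R$. So the trigonometric polynomial on the right is constant, and only $\sigma=0$ occurs. By Lemma \ref{shift}, condition \eqref{star} holds and $f=\rZ_{c_1}-P_0$.

Thus $P_0$ is mixed mock modular with coefficients $O(\Delta^\varepsilon)$. By Proposition \ref{meansquare}, $P_0=0$, which means that $c_1$ is odd. This proves ii). Now $f=\rZ_{c_1}$, so i) follows from Theorem \ref{main}.
\end{proof}

\end{document}
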